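# Inducing Stackelberg outcomes in game trees: a short proof by determinacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Deng and Li characterized the outcomes of a perfect-information game that a follower can turn into strong Stackelberg equilibrium outcomes by misreporting his payoffs. We give a short proof through a non-recursive criterion: an outcome is inducible exactly when the follower can keep play away from the nodes at which it promises the leader more than it does overall. Necessity takes one deviation by the leader, and sufficiency takes one explicit report. The same argument covers pure and behavioral commitment. It also gives short proofs of their results on unique outcomes and optimal reports.

## 1. Setting and results

Let $T$ be a finite game tree with root $r$, leaf set $Z$ and $n$ nodes. Each internal node belongs to the leader (she) or the follower (he). Write $T_v$ for the subtree rooted at $v$. The leader's payoff is $u:Z\to\mathbb R$. Her maximin value $M(v)$ is $u(v)$ at a leaf, the maximum of $M$ over the children at her nodes, and the minimum at his.

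A *commitment* $\sigma$ is a behavioral strategy of the leader in the *behavioral model*, and a pure strategy in the *pure model*. Follower strategies $\tau$ are pure. An *outcome* is a distribution on $Z$ produced by some pair $(\sigma,\tau)$. We identify leaves with point masses and extend functions on $Z$ to distributions by expectation.

The follower reports a payoff function, which we write as $-h$. Thus a best response minimizes the expected *cost* $h$. A pair $(\sigma,\tau)$ and its outcome are *feasible* if $\tau$ is a best response to $\sigma$. A *strong Stackelberg equilibrium* (SSE) is a feasible pair that maximizes $u$; one exists by compactness. An outcome is *inducible* if, for some report, it is the outcome of an SSE. It is *strongly inducible* if, for some report, it is the outcome of every SSE.

Given an outcome $p$, a node $v$ is *reached* if $p$ gives positive probability to the leaves of $T_v$. In that case $p_v$ is $p$ conditioned on $T_v$. For every leaf $z$, reached or not, put $p_z=z$.

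### Previous results

For bimatrix games, Birmpas et al. [1] proved that a strategy profile is inducible exactly when it gives the leader at least her maximin value. For trees with behavioral commitment this condition is not sufficient. The main theorem of Chen, Deng and Li gives the full answer.

**Theorem A** ([2, §3.2 and §4.3]). *In the pure model, a leaf $z$ is inducible if and only if $u(z)\ge M(r)$. In the behavioral model, let $p$ be an outcome and let $r$ be internal.*

1. *If $r$ belongs to the leader, then $p$ is inducible if and only if $u(p)\ge M(r)$, the numbers $u(p_w)$ are equal for all reached children $w$, and each such $p_w$ is inducible in $T_w$.*
2. *If $r$ belongs to the follower and $w$ is its reached child, then $p$ is inducible if and only if $p_w$ is inducible in $T_w$ or $u(p)\ge M(w')$ for some other child $w'$.*

They also characterize strong inducibility for outcomes with at most two leaves, give polynomial-time algorithms for optimal reports, and determine when requiring uniqueness costs the follower nothing. I know of no proof of these results other than theirs. All comparisons and section numbers refer to the arXiv version of [2].

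### What is new

A follower strategy $\rho$ *allows* a node $v$ if every follower move on the path from $r$ to $v$ agrees with $\rho$. It *avoids* a set of nodes if it allows none of them. Call a node $v$ **tempting** for $p$ if it is reached or is a leaf, and
$$u(p_v)>u(p).$$

**Theorem 1.** *In either model, an outcome is inducible if and only if the follower can avoid its tempting nodes.*

For example, as in [2], let the leader choose between two follower nodes whose leaves have payoffs $(8,4)$ and $(2,1)$. The even mixture of $8$ and $2$ gives her $5$, which exceeds $M(r)=4$. It is still not inducible, because the first follower node is tempting and cannot be avoided.

The proof of Theorem A in [2] assembles reports recursively from reports on subtrees. It treats the two models separately, with cases for the owner of the root and three report constructions in each model. It also relies on auxiliary results about SSE values, zero-sum subgames, and the restriction and gluing of best responses.

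The proof here uses a single win–lose game. If the leader wins it, her winning strategy gives a profitable deviation. If the follower wins it, his winning strategy defines the report. Section 2 is the entire proof of Theorems 1 and A. Sections 3 and 4 derive the remaining results listed above, and they use no result of [2].

Two ideas are borrowed from [2]. One case of their proof uses a report that opposes the leader on the support of $p$, offers the follower an equally good threat, and penalizes all other leaves. Our report is a global version of this, with a constant cost on all threats. The reduction to two-leaf outcomes in Section 4 is also their idea.

## 2. Proof of the main theorem

We first recall Zermelo's backward induction. Given a set $B$ of nodes, call $v$ *safe* if the follower can avoid $B$ in the game $T_v$. Then $v$ is safe exactly when $v\notin B$ and $v$ is a leaf, a leader node with all children safe, or a follower node with some child safe.

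If $r$ is unsafe, the leader forces a visit to $B$ by moving to an unsafe child whenever she can. Indeed, play stays on unsafe nodes until it meets $B$, and every unsafe leaf lies in $B$. The same recursion gives:

> **(M)** In $T_v$, the follower can avoid the leaves with $u>t$ if and only if $M(v)\le t$. He can avoid the leaves with $u\ge t$ if and only if $M(v)<t$.

**Lemma 2 (the deviation).** *Let $p$ be feasible for some report. Let $B$ be a set of nodes, each of which is reached or is a leaf. If the follower cannot avoid $B$, then $p_x$ is feasible for the same report, for some $x\in B$.*

*Proof.* Let the feasible pair $(\sigma,\tau)$ produce $p$. Let $\sigma'$ force a visit to $B$ by pure moves, and follow $\sigma$ from the first such visit on. It is pure if $\sigma$ is.

Take a best response $\tau'$ to $\sigma'$. Play under $(\sigma',\tau')$ runs deterministically to a first node $x\in B$. Within $T_x$, the strategy $\tau$ is a best response to $\sigma$. This is trivial if $x$ is a leaf. If $x$ is reached, any improvement in $T_x$ would also improve $\tau$ in $T$. So replacing $\tau'$ by $\tau$ inside $T_x$ gives another best response to $\sigma'$, and its outcome is $p_x$. ∎

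**Lemma 3 (the report).** *Suppose $\rho$ avoids the tempting nodes of $p$. Put $c=u(p)$, fix $K>\max_Z u$, and report*
$$
h(z)=\begin{cases}
u(z)&\text{if $z$ is reached,}\\
c&\text{if $z$ is unreached and $\rho$ allows it,}\\
K&\text{otherwise.}
\end{cases}
$$
*Then $p$ is feasible, and every feasible outcome $q$ satisfies*
$$u(q)\le h(q)\le c.\tag{1}$$

*Proof.* Every leaf allowed by $\rho$ has $u\le c$. Hence $u\le h$ on all leaves, and $h\le c$ on the allowed ones. So $\rho$ costs at most $c$ against every commitment, and therefore so does a best response. This proves (1).

Let $(\sigma,\tau)$ be any pair producing $p$; its cost is $c$. We check, from the leaves upward, that the least cost against $\sigma$ from each reached node $v$ is $u(p_v)$. This holds at reached leaves, and it passes to leader nodes by averaging.

At a follower node $v$, moving to the reached child costs $u(p_v)$. Every other move ends at an unreached leaf, and none is cheaper:

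- If $\rho$ allows $v$, then $v$ is not tempting, so these leaves cost at least $c\ge u(p_v)$.
- If $\rho$ does not allow $v$, these leaves all cost $K>u(p_v)$.

Thus the least cost from $r$ is $c$, and $\tau$ is a best response. ∎

**Proof of Theorem 1.** Suppose the tempting nodes cannot be avoided. By Lemma 2, whenever $p$ is feasible, so is some $p_x$ with $u(p_x)>u(p)$. Hence $p$ is not inducible. If they can be avoided, the report of Lemma 3 induces $p$. ∎

**Proof of Theorem A.** If $p$ is a leaf $z$, its tempting nodes are the leaves with $u>u(z)$. Theorem 1 and (M) give the pure statement.

For the behavioral statement, let $c=u(p)$ and let $B$ be the set of tempting nodes. Then $r\notin B$, and $p$ is inducible exactly when $r$ is safe. For a child $w$ of $r$:

- (a) If $w$ is unreached, it is safe exactly when $M(w)\le c$, by (M).
- (b) If $w$ is reached and $u(p_w)=c$, then $B\cap T_w$ is the tempting set of $p_w$ in $T_w$. So $w$ is safe exactly when $p_w$ is inducible in $T_w$.

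A follower root is safe exactly when some child is safe. By (a) and (b), this is statement 2.

A leader root is safe exactly when all its children are safe. In that case no reached child is tempting, so the numbers $u(p_w)$, which average to $c$, all equal $c$. Each $p_w$ is then inducible by (b), and $M(r)\le c$ by (M). Conversely, these three conditions make every child safe, by (a), (b) and $M(w)\le M(r)$. This is statement 1. ∎

Conditional payoffs, safe nodes and allowed nodes can each be found in one pass over the tree. So testing a given outcome and constructing its report take $O(n)$ arithmetic operations.

## 3. Unique outcomes

Call $v$ a **rival** of $p$ if it is reached or is a leaf, and
$$p_v\ne p,\qquad u(p_v)\ge u(p).$$
Every tempting node is a rival.

If an outcome has two leaves in its support, their least common ancestor is its *split*. The split is a leader node, because the follower does not randomize. Such an outcome is a *proper pair* if its two leaves have different values of $u$. An outcome is *simple* if it is a leaf or a proper pair.

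**Theorem 4.** *In either model, the follower can avoid the rivals of any strongly inducible outcome. An outcome with at most two leaves is strongly inducible if and only if it is simple and the follower can avoid its rivals.*

*Proof.* If $p$ is an SSE outcome whose rivals cannot be avoided, Lemma 2 gives a second SSE outcome. This proves the first claim.

Suppose $p$ is simple and $\rho$ avoids its rivals. Use the report of Lemma 3. An unreached leaf allowed by $\rho$ has $u<c$, so $u<h$ on all unreached leaves. Any SSE outcome $q$ has $u(q)=c$, so equality holds in (1). Hence $q$ is supported within the support of $p$. Since $p$ is simple and $u(q)=u(p)$, we get $q=p$.

It remains to exclude two leaves $z_1,z_2$ with $u(z_1)=u(z_2)$. Let an SSE $(\sigma,\tau)$ produce such an outcome $p$, with split $y$ and $h(z_1)\le h(z_2)$. Change $\sigma$ at $y$ so that it moves surely to the child $y_1$ on the path to $z_1$. Now $\tau$ costs $h(z_1)$, and no strategy costs less:

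- A strategy that avoids $y$ has unchanged cost, which is at least $h(p)\ge h(z_1)$.
- A strategy that allows $y$ is led surely to $y_1$. There $\tau$ is optimal, because $y_1$ is reached by $p$.

So $z_1$ is feasible, and it is a second SSE outcome. ∎

Unfolding safety at an internal root gives the pure and behavioral characterizations of [2, §5.1]. Let $p$ have at most two leaves.

- **Leader root.** The outcome $p$ is strongly inducible if and only if just one child $w$ is reached, $p_w$ is strongly inducible in $T_w$, and $u(p)>M(w')$ for every other child $w'$.
- **Follower root, with reached child $w$.** The outcome $p$ is strongly inducible if and only if it is simple and, in addition, either $p_w$ is strongly inducible in $T_w$ or $u(p)>M(w')$ for some other child $w'$.

Indeed, the root is never a rival. By (M), an unreached child $w'$ is safe exactly when $M(w')<u(p)$. If $w$ is the only reached child, the rivals in $T_w$ are those of $p_w$. If two children are reached, at least one of them is a rival.

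## 4. Optimal reports

Let $g:Z\to\mathbb R$ be the follower's true payoff. We use two thresholds:

- $\alpha(z)$ is $M(r)$ recomputed with $u(z)$ replaced by $-\infty$.
- $\beta(y)$ is $M(r)$ recomputed with $T_y$ replaced by a leaf of value $+\infty$.

By monotonicity, $\alpha(z)\le M(r)\le\beta(y)$. Theorems 1 and 4, together with (M), give the following criteria.

| Outcome | Inducible exactly when | Strongly inducible exactly when |
|---|---|---|
| Leaf $z$ | $u(z)\ge M(r)$ | $u(z)>\alpha(z)$ |
| Proper pair $p$ with split $y$ | $u(p)\ge\beta(y)$ | $u(p)>\beta(y)$ |

For the first row, note that the rivals of $z$ are the other leaves with $u\ge u(z)$. This row holds in both models, so the follower does at least as well in the behavioral model as in the pure one.

For the second row, let $z_1$ be the leaf of $p$ with larger $u$. The tempting nodes are the leaves with $u>u(p)$, together with the nodes after $y$ on the path to $z_1$. The rivals are the same with $\ge$ in place of $>$. Since $y$ belongs to the leader, avoiding those path nodes is equivalent to avoiding $y$.

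**Lemma 5.** *For every inducible $p$ there is a simple inducible $q$ with $g(q)\ge g(p)$. The same holds for strong inducibility.*

*Proof.* We may assume that $p$ is not a leaf, so the model is behavioral. Put $c=u(p)$.

Consider any outcome $p'$ with $u(p')=c$. Every distribution supported within its support is also an outcome, using the same follower strategy. Among those distributions with $u=c$, choose a vertex maximizing $g$. This polytope is defined by nonnegativity and two equations, so the vectors $(1,u(z))$ on the support of a vertex are linearly independent. The vertex is therefore simple. Call it a *reduction* of $p'$.

*Inducible case.* Let $\rho$ avoid the tempting nodes. Follow the play that produces $p$. Stop at the first follower node where $\rho$ chooses an unreached child, or at a leaf if there is no such node.

Each stopping node $x$ is allowed by $\rho$, so $u(p_x)\le c$. Since $p$ is an average of these $p_x$, all of them have $u(p_x)=c$, and one has $g(p_x)\ge g(p)$. Let $q$ be a reduction of that one. If $q$ is a leaf, it is inducible because $c\ge M(r)$. If $q$ is a proper pair, then $\rho$ turns away from its split $y$ at $x$. Since $\rho$ also avoids all leaves with $u>c$, we have $c\ge\beta(y)$.

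*Strongly inducible case.* Let $\rho$ avoid the rivals, which include all leaves with $u\ge c$. The highest node with at least two reached children is a leader node with a rival child. So $\rho$ avoids its whole subtree. Let $q$ be a reduction of $p$. If $q$ is a leaf, then $c>M(r)\ge\alpha(q)$. If $q$ is a proper pair, its split $y$ lies in that subtree, so $c>\beta(y)$. ∎

**Theorem 6.** *In either model, $O(n^2)$ arithmetic operations suffice to do the following, and to construct the corresponding reports.*

1. *Find an inducible outcome maximizing $g$. In the pure model, $O(n)$ operations suffice.*
2. *Decide whether a strongly inducible outcome exists. If so, decide whether one maximizes $g$, and find a maximizer or else an outcome within a given $\varepsilon>0$ of the supremum.*

*Proof.* Consider leaves $z_1,z_2$ with $u(z_1)>u(z_2)$ whose least common ancestor $y$ belongs to the leader. Among their mixtures, endpoints included, let $I$ consist of those with $u\ge\beta(y)$, and $J$ of those with $u>\beta(y)$. In the behavioral model, the table and the inequalities $\alpha\le M(r)\le\beta$ show that:

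- The simple inducible outcomes are the leaves with $u(z)\ge M(r)$ and the points of the closed intervals $I$.
- The simple strongly inducible outcomes are the leaves with $u(z)>\alpha(z)$ and the points of the intervals $J$.

In the pure model only the leaves occur. By Lemma 5, it suffices to optimize over these sets.

Each threshold takes $O(n)$ operations, and the $O(n^2)$ leaf pairs can be listed split by split. On each interval $g$ is affine. So constant work determines its supremum, whether that is attained, and an optimal or $\varepsilon$-optimal point. The report takes $O(n)$ further operations, by Lemma 3 and the proof of Theorem 4. Part 1 in the pure model needs only $M(r)$ and a scan of the leaves. ∎

For rational input, all numbers involved have polynomial bit length. For comparison, the bound in [2, §4.5] for part 1 in the behavioral model is $O(|H|\,|Z|^2)$, where $H$ is the set of internal nodes.

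**Corollary 7.** *In the behavioral model, the supremum of $g$ over strongly inducible outcomes equals its maximum over inducible outcomes if and only if some optimal inducible outcome is one of the following:*

1. *a proper pair;*
2. *a strongly inducible leaf;*
3. *the leaf $z_2$ of a triple $z_1,z_2,y$ as above, with $u(z_2)\ge\beta(y)$.*

*Proof.* The closure of the set of simple strongly inducible outcomes consists of the strongly inducible leaves and the intervals $I$ with $u(z_1)>\beta(y)$. By the table, its points are exactly the inducible outcomes of the three listed types. By Lemma 5 and compactness, the two values agree exactly when this closure contains an optimal inducible outcome. ∎

This is the "utility supremum equivalence" theorem of [2, §5.2]. Two observations match it to the wording there. First, an optimal two-leaf outcome with equal values of $u$ can be replaced by either of its leaves. Second, for an inducible leaf $z_2$, the condition $u(z_2)\ge\beta(y)$ says that some follower node above $y$ has a child $w$, off the path to $y$, with $M(w)\le u(z_2)$. Indeed, a strategy that avoids $y$ and keeps $u\le u(z_2)$ must exit the path through such a child. Conversely, a minimax strategy redirected to such a child has both properties.
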